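\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dT}{d_{\mathrm{T}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\art}[6]{#1: #2 {\it #3\/} {\bf #4} (#5) #6}

\begin{document}

\title{The order of a homogeneous Lagrangian\\ and the continuity of its action}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We determine, for a homogeneous Lagrangian of any order in any number of
independent variables, all the $C^s$ topologies ($s\geq1$) in which its action is
continuous. Continuity in $C^k$ holds precisely when the order can be reduced to
$k$ by adding a null Lagrangian, globally if $k\geq2$ and locally if $k=1$.
Continuity in some $C^s$ with $s<k+1$ holds precisely when the Lagrangian is
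equivalent to a differential form on the $k$-th order contact elements. As
applications we characterize Weyl's curvature integrals, in every codimension,
and the Lovelock and Einstein-Hilbert actions by their continuity.
\\[1ex]
{\bf Keywords:} homogeneous Lagrangian, null Lagrangian, fundamental form,
order reduction, weak continuity\\[1ex]
{\bf MSC2020 Classification:} 58E30, 58A20, 49J45, 53C42
\end{abstract}

\section{Introduction}

The order of a Lagrangian is not an invariant of its variational problem, because
a null Lagrangian of any order may be added without changing the Euler-Lagrange
equations. The standard example is the scalar curvature of a metric, which has
order two but differs by a divergence from a Lagrangian of order one. This
reduction has an analytic consequence: the Einstein-Hilbert action changes very
little under a perturbation which is small in $C^1$, however large its second
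derivatives may be. In this paper we prove a general converse, showing that
continuity of an action always comes from a reduction of this kind.

The search for a Lagrangian of least order has usually been treated as an
algebraic problem. Anderson and Duchamp~\cite{AD} observed that the Euler-Lagrange
expressions of a Lagrangian of order $k$ are polynomials of restricted weight in
the derivatives of order greater than $k$, and Anderson~\cite{And} used these
weights to construct local Lagrangians of minimal order. See
also~\cite{SauRed,Vit} for other approaches to order reduction.

The analytic theory has concentrated on determinants. Ball, Currie and
Olver~\cite{BCO} showed that a function of the $k$-th derivatives of a map is
weakly continuous exactly when it is a combination of Jacobians of the $(k-1)$-th
derivatives. Such expressions remain continuous in certain spaces of fractional
order. The optimal spaces have been found for the Jacobian~\cite{BN,Zus}, for the
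Hessian~\cite{BJ}, and for other weakly continuous polynomials~\cite{GRS,TWQ}. In
these fractional results the algebraic form of the integrand is given in advance.
We shall start instead from an arbitrary smooth Lagrangian, with no relation
assumed between its order and the topology.

We work with homogeneous problems, whose unknowns are oriented $m$-dimensional
submanifolds of a manifold $E$; problems on fibred manifolds will be included as a
special case. Saunders and Crampin~\cite{SC} associated with any homogeneous
Lagrangian an $m$-form, its \emph{fundamental form}, which is closed when the
Lagrangian is null; they proved the converse for $m\leq2$. Related constructions
on jet bundles may be found in~\cite{SauLep,VGV}. The fundamental form is defined
on a frame bundle of high order, and need not project to a bundle of contact
elements. This leaves a basic question: what is the lowest-order bundle of contact
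elements on which a given problem can be represented at all, either by a
Lagrangian or by a differential form?

Both the geometric and the analytic questions turn out to be governed by one
number. If $\ve_a$ are the Euler-Lagrange expressions of the Lagrangian $L$,
written for graphs $u^a(x)$, we define the \emph{exponent} $\alpha$ of $L$ to be
the supremum of $1$ and of all the ratios
\[
\frac{|I_1|+\cdots+|I_q|}{q+1}
\qquad\text{for which}\qquad
\frac{\partial^q\ve_a}{\partial u^{a_1}_{I_1}\cdots\partial u^{a_q}_{I_q}}
\not\equiv0 \, .
\]
Our main theorem is that, for $s\geq1$, the action is continuous in $C^s$ if and
only if either $s>\alpha$, or $s=\alpha$ and $\alpha$ is an integer. In the course
of the proof we obtain the following results.
\begin{itemize}
\item For $k\geq2$, the action is continuous in $C^k$ if and only if $L$ differs by
a null Lagrangian from a global Lagrangian of order $k$. For $k=1$ this holds
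locally; if $L$ is defined on all contact elements and $\dim E\geq3$, the only
global obstruction is a class in $H^{m+1}(E;\R)$, and this class can be non-zero.
\item For $k\geq1$, the action is continuous in some $C^s$ with $s<k+1$ if and only
if it is given, up to a null Lagrangian, by a global $m$-form on the $k$-th order
contact elements. It is then continuous for every $s>k+m/(m+1)$.
\end{itemize}
The local algebraic fact that $\alpha\leq k$ permits a reduction to order $k$ should
be attributed to the weight theory of~\cite{And}. We give a short proof using the
fundamental form, because we need a version which can be patched together. Our
contribution is the equivalence with continuity, including the critical cases,
together with its global consequences.

For invariant problems these results give classification theorems. Among all
integrals of Euclidean invariants of an unoriented submanifold, of any order and in
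any codimension, only the combinations of Weyl's tube integrals~\cite{Weyl} are
continuous in a topology weaker than $C^2$ on the H\"older scale, apart from
integrals of null Lagrangians. They are also the only ones with second-order
Euler-Lagrange equations, a question considered in the theory of
branes~\cite{HTW}. For metrics, the same continuity condition singles out the
Lovelock actions~\cite{Lov}, and continuity in $C^1$ singles out the
Einstein-Hilbert action with a cosmological term.

In Section~2 we describe the setting and record the known results we shall use. In
Section~3 we introduce the exponent, and Section~4 contains three preliminary
lemmas. The main theorem is proved in Section~5 and applied to invariant problems
in Section~6. We discuss the scope of the results in Section~7.

\section{Homogeneous variational problems}

Let $E$ be a smooth manifold of dimension $n$, let $1\leq m<n$, and write $J^k$ for
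the bundle of $k$-th order oriented contact elements of dimension $m$ in $E$. We
fix an open set $\cO\subset J^1$, and write $\cO^k$ for its inverse image in $J^k$.
The choice $\cO=J^1$ gives parametric problems without restriction. If
$\pi$ is a fibration of $E$ over an oriented $m$-manifold, the choice $\cO=J^1\pi$
gives the usual problems of field theory. An immersion $f:M\to E$ of an oriented
$m$-manifold will be called \emph{admissible} if its tangent planes lie in $\cO$.
All immersions and Lagrangians are smooth.

By a \emph{Lagrangian of order $k$} we mean a homogeneous function $L$, in the
sense of~\cite{CS1}, on the $k$-th order $m$-frames lying over $\cO$. Equivalently,
$L$ assigns to each admissible $f$ an $m$-form $L[f]$ on $M$, depending smoothly on
the $k$-jet of $f$ and compatible with orientation-preserving changes of
parameter. An $m$-form $\omega$ on $\cO^k$ defines a Lagrangian $h\omega$ of order
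$k+1$, by $(h\omega)[f]=(j^kf)^*\omega$.

Coordinates $(x^i,u^a)$ on $E$, where $1\leq i\leq m$ and $1\leq a\leq n-m$, define
an \emph{adapted chart} on the set of elements of $\cO$ on which
$d^mx=dx^1\wedge\cdots\wedge dx^m$ is positive. We fix an atlas of such charts. The
induced coordinates on $\cO^k$ are $(x^i,u^a_I)$, and we call $|I|$ the order of
the variable $u^a_I$. Note that the variables of order at least two range over all
real values. On the graph of a function $u$ the Lagrangian takes the form
$\ell(x^i,u^a_I)\,d^mx$, with Euler-Lagrange expressions
\[
\ve_a=\sum_I(-1)^{|I|}d_I\pd{\ell}{u^a_I} \, ,
\qquad
d_i=\pd{}{x^i}+\sum_Iu^a_{I+1_i}\pd{}{u^a_I} \, .
\]
The Lagrangian is \emph{null} if these vanish. Two Lagrangians are
\emph{equivalent}, written $L\sim L'$, if their difference is null.

For admissible immersions $f$ and $g$ which agree outside a compact set, put
\[
\cA(g,f)=\int_M\bigl(L[g]-L[f]\bigr) \, .
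\]
For a family $g_t$ of such immersions we have the first variation formula
\begin{equation}\label{first}
\frac{d}{dt}\,\cA(g_t,f)=\int_M\ve_a\,(\dot u^a-u^a_i\dot x^i)\,d^mx \, ,
\end{equation}
where $(\dot x^i,\dot u^a)$ are the components of $\partial_tg_t$; the integrand is
independent of the chart.

To measure perturbations we embed $E$ in a Euclidean space, and let $\Pi$ be a
smooth retraction of a neighbourhood onto $E$. The symbol $\|\cdot\|_s$ denotes the
$C^s$ norm when $s$ is an integer, and the H\"older norm of $C^{k,s-k}$ when
$k<s<k+1$. Consider an arbitrary admissible $f$, and an arbitrary sequence of
admissible immersions $g_\nu$ agreeing with $f$ outside a fixed compact set. We say
that $L$ is
\begin{itemize}
\item \emph{$C^s$-continuous}, where $s\geq1$, if $\|g_\nu-f\|_s\to0$ always implies
$\cA(g_\nu,f)\to0$;
\item \emph{weakly $C^k$-continuous}, where $k\geq2$ is an integer, if
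$\cA(g_\nu,f)\to0$ whenever $\|g_\nu-f\|_k$ is bounded and $\|g_\nu-f\|_0\to0$.
\end{itemize}
If $g$ is $C^1$-close to $f$ then the two are joined by the admissible path
$\Pi(f+t(g-f))$. So, by~(\ref{first}), both properties depend only on the
equivalence class of $L$. By interpolation, $C^s$-continuity for some $s<k$ implies
weak $C^k$-continuity, and this in turn implies $C^k$-continuity.

We shall use two known descriptions of null Lagrangians.

\textbf{Lemma 2.1}\\
\textit{(i) A null Lagrangian which depends only on the variables of order exactly
$l$, and is defined for all their values, is a linear combination with constant
coefficients of $1$ and the Jacobians
\[
\frac{\partial(u^{a_1}_{I_1},\ldots,u^{a_r}_{I_r})}{\partial(x^{i_1},\ldots,x^{i_r})} \, ,
\qquad |I_1|=\cdots=|I_r|=l-1 \, ,\quad 1\leq r\leq m \, .
\]
(ii) A first-order Lagrangian is null if and only if, near each point of its domain
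in $J^1$, it equals $h\beta$ for a closed $m$-form $\beta$ on an open subset of $E$.
The germ of $h\beta$ determines the germ of $\beta$.}

\textbf{Proof}\\
Part (i) is~\cite[Theorem~4.1]{BCO}. For (ii), the fundamental form of a first-order
Lagrangian is semi-basic over $E$, and is closed when the Lagrangian is
null~\cite{CS2}; and a closed semi-basic form is locally basic. The converse is
Stokes' theorem. Uniqueness holds because an $m$-covector which vanishes on an open
set of $m$-planes is zero. \qed

We shall also need the bicomplex in which the fundamental form is constructed. Let
$\Omega^{r,p}$ be the space of $r$-forms in finitely many of the variables $u^a_I$,
with values in $\bigwedge^p\R^{m*}$, and denote the basis of $\R^{m*}$ by $(dx^i)$.
The exterior derivative $d$ commutes with the differential
$\dT=dx^j\wedge d_j$, where $d_j(du^a_I)=du^a_{I+1_j}$. Let $S^j$ be the derivation
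which vanishes on functions and satisfies $S^j(du^a_I)=I(j)\,du^a_{I-1_j}$, and let
$\iota_j$ be contraction of the values with $\partial/\partial x^j$.

\textbf{Lemma 2.2}\\
\textit{For $r\geq1$ there are operators $P:\Omega^{r,p}\to\Omega^{r,p-1}$ of the form
\[
P=\sum_{j,J}c^{\,r,p}_J\,\iota_j\,d_JS^{J+1_j} \, ,
\]
with constant coefficients, such that $\dT P+P\dT$ is the identity on
$\Omega^{r,p}$ for $p<m$. If $\Theta_0=F\,d^mx\in\Omega^{0,m}$ has Euler-Lagrange
expressions $\ve_a$ then $d\Theta_0-\dT Pd\Theta_0=\ve_a\,du^a\otimes d^mx$.}

\textbf{Proof}\\
These are identities in the jet coordinates; see~\cite{SauHom,Tul}. The coefficients
are also displayed in~\cite[Section~2]{SC}. On any given form the sum is finite.
\qed

\section{The exponent of a homogeneous Lagrangian}

The \emph{exponent} $\alpha=\alpha(L)$ is the least number $s\geq1$ such that, in
every chart of the atlas,
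\begin{equation}\label{exponent}
\sum_{j=1}^q\bigl(|I_j|-s\bigr)\leq s
\qquad\text{whenever}\qquad
\frac{\partial^q\ve_a}{\partial u^{a_1}_{I_1}\cdots\partial u^{a_q}_{I_q}}
\not\equiv0 \, .
\end{equation}
This agrees with the formula in the Introduction. The exponent is finite because
the $\ve_a$ have finite order, and it depends only on the equivalence class of $L$.
Theorem~5.2 will show that it is independent of the atlas.

\textbf{Lemma 3.1}\\
\textit{Let $s\geq1$. Then $\alpha\leq s$ if and only if each $\ve_a$ is a polynomial
in the variables of order greater than $s$, with coefficients smooth in the other
variables, and each monomial $u^{a_1}_{I_1}\cdots u^{a_q}_{I_q}$ which occurs
satisfies $\sum(|I_j|-s)\leq s$. If $\alpha$ is not an integer then, for $s=\alpha$,
equality holds for some monomial in some chart.}

\textbf{Proof}\\
If~(\ref{exponent}) holds then all sufficiently high derivatives of $\ve_a$ with
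respect to the variables of order greater than $s$ vanish. This gives the
polynomial form, and the inequality for its monomials. Conversely, in a
non-vanishing derivative of such a polynomial, the variables of order greater than
$s$ form a divisor of one of the monomials, and the other variables contribute
non-positive terms to~(\ref{exponent}).

For the last assertion, only finitely many lists of orders $(|I_1|,\ldots,|I_q|)$
occur among the monomials when $s=\alpha$. If $\alpha$ were not an integer and all
the inequalities were strict, they would remain valid for a slightly smaller $s$.
\qed

We call the monomials giving equality \emph{critical}. For example, the total mean
curvature of a surface in $\R^3$ has a multiple of the Gauss curvature as its
Euler-Lagrange expression. This is quadratic in the second derivatives, so that
$\alpha=4/3$.

Now fix an integer $k\geq1$. A function has \emph{$k$-weight} $w$ if it is a
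polynomial in the variables of order greater than $k$, with coefficients on
$\cO^k$, and all its monomials satisfy $\sum(|I_j|-k)=w$. A sum of such functions
with weights not exceeding $w$ has $k$-weight at most $w$; its order is then at most
$k+w$. By Lemma~3.1, $\alpha\leq k$ means that the $\ve_a$ have $k$-weight at most
$k$.

We may write $d_i=d_i'+d_i''$, where $d_i'$ acts on the variables of order at least
$k$, and $d_i''$ acts on $x$ and the variables of lower order. Then $d_i'$ raises
the $k$-weight by one, and $d_i''$ preserves it. A change of adapted chart replaces
the $d_i$ by linear combinations with coefficients on $\cO$, and multiplies $\ell$
by a function on $\cO$. The statement that $L$ has $k$-weight at most $w$ is
therefore independent of the chart. To \emph{freeze} a function will mean to regard
$x$ and the variables of order less than $k$ as parameters.

\textbf{Lemma 3.2}\\
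\textit{(i) Suppose that $\ell$ has $k$-weight at most $w$, and let $F$ be its part
of weight $w$. Then $\ve_a$ has $k$-weight at most $w+k$, and its part of weight
$w+k$ is the Euler-Lagrange expression of the frozen function $F$. In particular, a
Lagrangian of order $k$ has $\alpha\leq k$.}

\textit{(ii) If $\omega$ is an $m$-form on $\cO^k$ then each monomial of degree $q$ in
the Euler-Lagrange expressions of $h\omega$ has $k$-weight at most $k+\min\{q,m\}$,
and}
\[
\alpha(h\omega)\leq k+\frac{m}{m+1} \, .
\]
\textbf{Proof}\\
(i) If $|I|<k$ then $d_I(\partial\ell/\partial u^a_I)$ has weight at most
$w+|I|<w+k$. If $|I|\geq k$ it has weight at most $w-(|I|-k)+|I|=w+k$, and its part
of that weight is $d_I'(\partial F/\partial u^a_I)$.

(ii) The first variation of the integral of $\omega$ is given by contracting
$d\omega$ with the prolonged variation field. Thus
$\ve_a=\sum_{|I|\leq k}(-1)^{|I|}d_Ib^I_a$, where
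$b^I_a\,d^mx=h(i_{\partial/\partial u^a_I}d\omega)$. Each $b^I_a$ is a polynomial of
degree at most $m$ in the variables of order $k+1$. A total derivative raises the
weight of a monomial by at most one and never lowers its degree, and this gives the
first assertion. Now put $\gamma=m/(m+1)$. For a monomial of degree $q$ we have
\[
\sum\bigl(|I_j|-k-\gamma\bigr)\leq k+\min\{q,m\}-q\gamma\leq k+\gamma \, ,
\]
the middle expression being largest when $q=m$. So Lemma~3.1 applies. \qed

Continuity above the exponent is the straightforward part of the main theorem.

\textbf{Lemma 3.3}\\
\textit{If $s>\alpha$ then $L$ is $C^s$-continuous.}

\textbf{Proof}\\
Decreasing $s$ if necessary, we may suppose that it is not an integer. Let $X=g-f$
be supported in a fixed compact set, with $\|X\|_s$ small. We smooth $X$ at scale
$t$, using a partition of unity on $M$ and a compactly supported kernel of integral
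one whose moments of orders $1,\ldots,\lfloor s\rfloor$ vanish. This gives a family
$X_t$, for $0\leq t\leq t_0$, supported in a fixed compact set, with $X_0=X$ and with
the standard bounds
\[
\|X_t\|_j\leq C_j\,t^{-(j-s)_+}\|X\|_s \quad (j=0,1,2,\ldots) \, ,
\qquad
\|\partial_tX_t\|_0\leq C\,t^{s-1}\|X\|_s \, .
\]
The immersions $g_t=\Pi(f+X_t)$ are $C^1$-close to $f$. They are therefore
admissible, and their tangent planes over the support of the perturbation remain in
compact subsets of finitely many charts.

By the chain rule, the value of $u^a_I$ along $g_t$, for $|I|\geq1$, is a sum of terms
$b\,\partial_{J_1}X_t\cdots\partial_{J_p}X_t$. Here $b$ is a smooth function of the
$1$-jet of $X_t$, each $|J_i|\geq2$, and $\sum(|J_i|-1)\leq|I|-1$. As $s\geq1$ we have
$\sum(|J_i|-s)_+\leq(|I|-s)_+$, so that
\[
|u^a_I|\leq C\,t^{-(|I|-s)_+} \, .
\]
Regard $\ve_a$ as a polynomial in the variables of order greater than $s$. Its
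coefficients remain bounded, and its monomials satisfy
$\sum(|I_j|-s)\leq\sum(|I_j|-\alpha)\leq\alpha$. Hence $|\ve_a|\leq Ct^{-\alpha}$
along $g_t$, and~(\ref{first}) gives
\[
|\cA(g,g_{t_0})|\leq C\|X\|_s\int_0^{t_0}t^{s-1-\alpha}\,dt\leq C'\|X\|_s \, .
\]
Finally, as $\|X\|_s\to0$ we have $X_{t_0}\to0$ with all its derivatives, so that
$\cA(g_{t_0},f)\to0$ as well. \qed

\section{Some preliminary results}

To extract information from continuity we use rapidly oscillating perturbations of
a graph, identifying functions with their graphs in the notation $\cA$. Let $Q$ be a
closed cube in $\R^m$, divided into cubes of side $\rho$, and let $\psi$ be a smooth
$\R^{n-m}$-valued function with compact support in $(0,1)^m$. We write $\psi_\rho$
for the function which vanishes outside $Q$, and which equals $\psi((x-z)/\rho)$ on
each small cube $z+[0,\rho]^m$.

The first lemma concerns a critical H\"older space. The use of lacunary sums for
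this purpose is familiar from the case of determinants~\cite{BJ,BN,Zus}.

\textbf{Lemma 4.1}\\
\textit{If $\alpha$ is not an integer then $L$ is not $C^\alpha$-continuous. Indeed,
there is an admissible immersion in every $C^\alpha$-neighbourhood of which the
action is unbounded.}

\textbf{Proof}\\
Put $k=\lfloor\alpha\rfloor$, and choose a chart in which there is a critical
monomial. Let $e_a$ be the sum of the critical terms of $\ve_a$. Write $e_a(z;\psi)$
for the result of evaluating its coefficients at $z\in\cO^k$ and its monomials on
the derivatives of $\psi$.

Let $v$ be a function whose graph over $Q$ is admissible and lies in the chart, and
let $\psi,\chi$ be two test functions as above. As $\rho\to0$ the functions
$v+\rho^\alpha(\psi+t\chi)_\rho$ converge to $v$ in $C^k$, whereas for $|I|>k$
\[
\partial_I\bigl(v+\rho^\alpha(\psi+t\chi)_\rho\bigr)
=\rho^{\alpha-|I|}\bigl((\partial_I\psi+t\,\partial_I\chi)_\rho+o(1)\bigr) \, ,
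\]
uniformly on $Q$ and for $0\leq t\leq1$. A monomial of $\ve_a$, multiplied by
$\rho^\alpha\chi^a_\rho$, is thus a bounded function multiplied by
$\rho^{\alpha-\sum(|I_j|-\alpha)}$. Only the critical terms survive in the limit,
and~(\ref{first}) gives
\begin{multline}\label{limit}
\lim_{\rho\to0}\cA\bigl(v+\rho^\alpha(\psi+\chi)_\rho,\;v+\rho^\alpha\psi_\rho\bigr) \\
=\int_Q\int_0^1\int_{(0,1)^m}\chi^a\,e_a\bigl(j^kv(x);\psi+t\chi\bigr)\,dy\,dt\,dx \, .
\end{multline}
In particular
\begin{equation}\label{gain}
\lim_{\rho\to0}\cA(v+\rho^\alpha\psi_\rho,v)=\int_QG\bigl(j^kv(x);\psi\bigr)\,dx \, ,
\qquad
G(z;\psi)=\int_0^1\!\int\psi^ae_a(z;t\psi)\,dy\,dt \, .
\end{equation}
Comparing~(\ref{limit}) with~(\ref{gain}), and shrinking $Q$ to a point, we obtain
\[
G(z;\psi+\chi)-G(z;\psi)=\int_0^1\!\int\chi^ae_a(z;\psi+t\chi)\,dy\,dt \, .
\]
So $e_a(z;\cdot)$ is the variational derivative of $G(z;\cdot)$. Choose $z$ at which
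some coefficient of $e_a$ is non-zero; then $G(z;\psi)\neq0$ for some $\psi$. Since
$G(z;\delta\psi)$ is a polynomial in $\delta$, there are such $\psi$ with
$\|\psi\|_{k+1}$ arbitrarily small.

Fix a function $v_0$ with $j^kv_0(x_0)=z$, and take one of these $\psi$. Suppose
that $G(z;\psi)>0$, the other case being similar. Choose $c>0$ and a small cube $Q$
about $x_0$ such that $G(j^kv_0(x);\psi)>c$ on $Q$. Define successively
\[
v_j=v_{j-1}+\rho_j^\alpha\,\psi_{\rho_j} \, ,
\qquad \rho_1\leq1 \, ,\quad \rho_{j+1}\leq\tfrac12\rho_j \, .
\]
We take each $\rho_j$ so small that the graph of $v_j$ is admissible and lies in the
chart, that $G(j^kv_j(x);\psi)>c$ still holds on $Q$, and that
$\cA(v_j,v_{j-1})>c|Q|$; the last is possible by~(\ref{gain}). Then
$\cA(v_N,v_0)>Nc|Q|$ for every $N$.

On the other hand $\phi=v_N-v_0$ satisfies $\|\phi\|_k\leq C\|\psi\|_{k+1}$ and
\begin{align*}
|D^k\phi(x)-D^k\phi(x')|
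&\leq C\|\psi\|_{k+1}\sum_j\rho_j^{\alpha-k}\min\Bigl\{1,\frac{|x-x'|}{\rho_j}\Bigr\} \\
&\leq C'\|\psi\|_{k+1}\,|x-x'|^{\alpha-k} \, ,
\end{align*}
because $0<\alpha-k<1$. The constants are independent of $N$, $Q$ and $\psi$, so that
$\|\phi\|_\alpha$ may be made as small as we please. \qed

The second lemma concerns the highest derivatives in the Lagrangian.

\textbf{Lemma 4.2}\\
\textit{If $L$ has order $l\geq2$ and is weakly $C^l$-continuous then $L=h\omega$ for
an $m$-form $\omega$ on $\cO^{l-1}$.}

\textbf{Proof}\\
In a chart write $\ell=\ell(z,D^lu)$, where $z\in\cO^{l-1}$. Given $z$, let $v$ be the
polynomial of degree at most $l-1$ with $j^{l-1}v(x_0)=z$, and let $Q$ be a small
cube about $x_0$. The perturbations $\rho^l\psi_\rho$ are bounded in $C^l$ and tend to
zero in $C^{l-1}$, so that
\[
0=\lim_{\rho\to0}\cA(v+\rho^l\psi_\rho,v)
=\int_Q\int\Bigl(\ell\bigl(j^{l-1}v(x),D^l\psi(y)\bigr)
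-\ell\bigl(j^{l-1}v(x),0\bigr)\Bigr)\,dy\,dx \, .
\]
Shrinking $Q$ gives $\int(\ell(z,D^l\psi)-\ell(z,0))\,dy=0$ for every $\psi$. On
varying $\psi$ we see that $\ell(z,\cdot)$ is a null Lagrangian for each fixed $z$.

By Lemma~2.1(i), $\ell(z,\cdot)$ lies in the finite-dimensional space spanned by $1$
and the Jacobians. Choose a basis from among these. The coefficients of
$\ell(z,\cdot)$ in this basis are fixed linear combinations of finitely many of its
values, and so are smooth in $z$. Each Jacobian, multiplied by $d^mx$, is the image
under $h$ of a product of forms $du^a_I$ with $|I|=l-1$ and forms $dx^i$. This proves
the result in each chart, and the local forms may be combined using a partition of
unity on $\cO$. \qed

The third lemma is the place where the fundamental form is used.

\textbf{Lemma 4.3}\\
\textit{Let $F$ be a function of the variables of order at least $k$, with those of
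order $k$ ranging over a convex open set. Suppose that $F$ is null and has
$k$-weight $w\geq1$. Then $F=d_iH^i$, where the $H^i$ are functions of the same
kind with $k$-weight $w-1$. If $F$ depends smoothly on parameters then so do the
$H^i$.}

\textbf{Proof}\\
Consider those forms in $\Omega^{r,p}$ whose coefficients depend only on the
variables of order at least $k$, and are polynomial in the variables of order
greater than $k$. Extend the weight to these forms by giving $dx^i$ weight $-1$, and
giving $du^a_I$ weight $|I|-k$ for \emph{every} $I$, so that this weight is negative
when $|I|<k$. The operators $d$, $d_j$, $S^j$ and $\iota_j$ preserve this class of
forms, and change the weight by $0$, $1$, $-1$ and $1$ respectively. Thus $d$, $\dT$
and $P$ all preserve the weight.

Following~\cite{SC}, put $\Theta_0=F\,d^mx$ and $\Theta_q=(Pd)^q\Theta_0$, so that
$\Theta_m$ is the fundamental form. Each $\Theta_q\in\Omega^{q,m-q}$ has weight $w-m$.
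As $F$ is null we have $d\Theta_0=\dT\Theta_1$. Whenever
$d\Theta_{q-1}=\dT\Theta_q$ we have $\dT d\Theta_q=0$, and so Lemma~2.2 gives in turn
\begin{equation}\label{closure}
d\Theta_q=\dT\Theta_{q+1}\quad(0\leq q<m) \, ,\qquad d\Theta_m=0 \, .
\end{equation}

Now let $\mu_t$ be the map which fixes the variables of order less than $k$,
contracts those of order $k$ by a factor $t$ towards a point of the convex set, and
multiplies those of higher order by $t$. The Poincar\'e homotopy operator $K$ of this
contraction preserves our class of forms and their weights, and satisfies
\[
\Phi-\mu_0^*\Phi=dK\Phi+Kd\Phi \, .
\]
For $\Phi\in\Omega^{q,m-q}$ the form $\mu_0^*\Phi$ has constant coefficients, and
involves only the $dx^i$ and the $du^a_I$ with $|I|<k$. Each of its terms is a
product of $m$ factors of weight at most $-1$. If $\Phi$ has weight $w-m>-m$ we must
therefore have $\mu_0^*\Phi=0$. Such a form, if closed, satisfies $\Phi=dK\Phi$ when
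$q\geq1$, and vanishes when $q=0$.

Define $\Xi_m=0$ and $\Xi_{q-1}=K(\Theta_q-\dT\Xi_q)$ for $q=m,\ldots,1$. We claim
that every $\Theta_q-\dT\Xi_q$ is closed. For $q=m$ this is part
of~(\ref{closure}). If it holds for some $q\geq1$ then
$d\Xi_{q-1}=\Theta_q-\dT\Xi_q$, and so
\[
d(\Theta_{q-1}-\dT\Xi_{q-1})=\dT\Theta_q-\dT(\Theta_q-\dT\Xi_q)=0 \, .
\]
On reaching $q=0$ we conclude that $\Theta_0=\dT\Xi_0$. Writing
$\Xi_0=H^i\,\iota_i\,d^mx$ gives $F=d_iH^i$, and the $H^i$ have weight
$(w-m)+(m-1)=w-1$. The construction is linear, and involves only differentiation and
integration over $0\leq t\leq1$, so it preserves smooth dependence on parameters.
\qed

\section{Order reduction and continuity}

We first reduce the order of the Lagrangian, and then use the reduction to decide
the remaining cases of continuity.

\textbf{Theorem 5.1}\\
\textit{Let $k$ be an integer with $\alpha(L)\leq k$. If $k\geq2$ then $L$ is
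equivalent to a Lagrangian of order $k$ defined over the whole of $\cO$. If $k=1$
then $L$ is equivalent to a first-order Lagrangian over a neighbourhood of each point
of $\cO$.}

\textbf{Proof}\\
Suppose that $L$ has order $l>k$. Then $\alpha\leq l-1$, so $L$ is weakly
$C^l$-continuous by Lemma~3.3. By Lemma~4.2 it has $(l-1)$-weight at most $m$. By
descending induction on $l$, it is therefore enough to prove the theorem for a
Lagrangian which has finite $k$-weight.

So let $L$ have $k$-weight at most $w$, where $w\geq1$, and in a chart let $F$ be the
part of $\ell$ of weight $w$. The $\ve_a$ have weight at most $k$, so by Lemma~3.2(i)
the frozen function $F$ is null. If $k\geq2$ the variables of order $k$ range over a
vector space. If $k=1$ we restrict the chart to the product of an open subset of $E$
with a ball in the variables $u^a_i$. In either case Lemma~4.3 gives $F=d_i'H^i$, with
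$H^i$ of weight $w-1$. As $d_i''$ preserves weights,
\[
\ell-d_iH^i=(\ell-F)-d_i''H^i
\]
has weight at most $w-1$. Repeating this step we reach weight zero, which means order
$k$. This proves the local assertion.

If $k\geq2$ we may carry out each step globally. Let $(\chi_\nu)$ be a locally finite
partition of unity on $\cO$ subordinate to the atlas, and let $H^i_\nu$ be the
functions just constructed in the corresponding charts. Each
$d_i(\chi_\nu H^i_\nu)\,d^mx$ extends by zero to a global null Lagrangian of order at
most $k+w$. Subtracting their sum from $L$ leaves
\[
\sum_\nu\Bigl(\chi_\nu\,(\ell-d_iH^i_\nu)-(d_i\chi_\nu)\,H^i_\nu\Bigr)\,d^mx \, ,
\]
where each term is written in its own chart. But $d_i\chi_\nu$ is a function on
$\cO^2$, and so has $k$-weight zero. The new Lagrangian therefore has weight at most
$w-1$, as required. \qed

We now come to the main result.

\textbf{Theorem 5.2}\\
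\textit{Let $L$ be a homogeneous Lagrangian of any order, with exponent $\alpha$, and
let $s\geq1$. Then $L$ is $C^s$-continuous if, and only if, either $s>\alpha$, or
$s=\alpha$ and $\alpha$ is an integer.}

\textbf{Proof}\\
The case $s>\alpha$ is Lemma~3.3. If $s=\alpha=k$ is an integer and $k\geq2$ then, by
Theorem~5.1, $L$ is equivalent to a Lagrangian of order $k$, and this is certainly
$C^k$-continuous.

Suppose that $s=\alpha=1$. Let $X=g-f$ be supported in a fixed compact set, and put
$g_t=\Pi(f+tX)$. Choose finitely many cut-off functions $\chi_\nu$ on $M$ with sum
$1$ on this set, such that $j^1f$ maps the support of each $\chi_\nu$ into an open set
over which $L$ is equivalent to a first-order Lagrangian $L_\nu$. The same is then
true of $j^1g_t$, provided $\|X\|_1$ is small. The right-hand side of~(\ref{first})
is the sum of the first variations of the $L_\nu$ in the directions
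$\chi_\nu\,\partial_tg_t$. Before integration by parts, each of these involves only
the $1$-jet of $g_t$ and, linearly, the $1$-jet of the variation field. Hence
$|\cA(g,f)|\leq C\|X\|_1$.

For the converse, suppose that $L$ is $C^s$-continuous and that $s\leq\alpha$. Then
$L$ is $C^\alpha$-continuous, so by Lemma~4.1 the exponent is an integer $l$. If
$s<l$ then $l\geq2$, and by Theorem~5.1 we may suppose that $L$ has order $l$. It is
weakly $C^l$-continuous, so by Lemma~4.2 we have $L=h\omega$ for a form $\omega$ on
$\cO^{l-1}$. But then $\alpha<l$ by Lemma~3.2(ii), a contradiction. Thus
$s=\alpha=l$. \qed

\textbf{Corollary 5.3}\\
\textit{Let $k\geq2$ be an integer. A homogeneous Lagrangian of any order is
$C^k$-continuous if, and only if, it is the sum of a global Lagrangian of order $k$
and a null Lagrangian. For $k=1$ the same holds with local decompositions over
$\cO$.}

\textbf{Proof}\\
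Both conditions are equivalent to $\alpha\leq k$, the first by Theorem~5.2 and the
second by Theorem~5.1 and Lemma~3.2(i). \qed

\textbf{Corollary 5.4}\\
\textit{For an integer $k\geq1$ and a homogeneous Lagrangian $L$ of any order, the
following are equivalent:
\begin{itemize}
\item[(a)] $L\sim h\omega$ for a global $m$-form $\omega$ on $\cO^k$;
\item[(b)] $L$ is $C^s$-continuous for every $s>k+m/(m+1)$;
\item[(c)] $L$ is $C^s$-continuous for some $s<k+1$, that is, $\alpha<k+1$;
\item[(d)] $L$ is weakly $C^{k+1}$-continuous.
\end{itemize}
Furthermore, if $k<\alpha<k+1$ then $\alpha=k+j/r$ for integers $j,r$ with
$1\leq j\leq m$ and $j<r$.}

\textbf{Proof}\\
Lemmas~3.2(ii) and~3.3 show that (a) implies (b). Clearly (b) implies (c), and (c)
implies (d). If (d) holds then $L$ is $C^{k+1}$-continuous, so by Corollary~5.3 we may
suppose that it has order $k+1$; Lemma~4.2 then gives (a).

For the last assertion take a critical monomial, of degree $q$ and $k$-weight $w$.
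Then $\alpha=k+(w-k)/(q+1)$, and $w-k\leq\min\{q,m\}$ by (a) and Lemma~3.2(ii). \qed

The constant in (b) cannot be improved in general. Suppose that $n-m\geq m+1$, and
let $v^0,\ldots,v^m$ be the $k$-th derivatives with respect to $x^1$ of $m+1$
different dependent variables. The form $v^0\,dv^1\wedge\cdots\wedge dv^m$ has
$\pm d_1^k\det(d_iv^j)$ as one of its Euler-Lagrange expressions, and so its exponent
is $k+m/(m+1)$.

It remains to consider the global problem for $k=1$. We shall call $L$ a
\emph{Wess-Zumino Lagrangian} if $E$ is covered by open sets $U$ over which
$L\sim h\beta_U$, where $\beta_U$ is an $m$-form on $U$. When $\cO=J^1$,
Lemma~2.1(ii) shows that the forms $d\beta_U$ fit together to give a closed
$(m+1)$-form $\Omega$ on $E$.

\textbf{Theorem 5.5}\\
\textit{Let $\cO=J^1$ and $n\geq3$. Then $L$ is $C^1$-continuous if, and only if, it is
the sum of a global first-order Lagrangian and a Wess-Zumino Lagrangian. In that case
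$L$ is equivalent to a global first-order Lagrangian precisely when the class
$[\Omega]\in H^{m+1}(E;\R)$ of the Wess-Zumino term vanishes.}

\textbf{Proof}\\
A sum of the stated kind is locally equivalent to a first-order Lagrangian, and so is
$C^1$-continuous by Corollary~5.3.

Conversely, let $L$ be $C^1$-continuous, and let $\mathcal{S}$ be the sheaf on $J^1$
of first-order Lagrangians equivalent to $L$. This has local sections everywhere. By
Lemma~2.1(ii), the germs at $y\in E$ of closed $m$-forms act simply transitively on
each stalk of $\mathcal{S}$ over the fibre $J^1_y$. The restriction of $\mathcal{S}$
to that fibre is therefore a covering space. The fibre is an oriented Grassmannian,
and is connected and simply connected because $n\geq3$; so the covering has a section.
As the fibre is compact, this section extends to a first-order Lagrangian $L_U\sim L$
defined over a whole neighbourhood $U$ of $y$.

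Since the fibres are connected, on overlaps we have $L_U-L_V=h\beta_{UV}$ for unique
closed forms $\beta_{UV}$ on $U\cap V$, and these satisfy the cocycle condition. A
partition of unity on $E$ gives forms $\beta_U$ with $\beta_{UV}=\beta_U-\beta_V$. The
Lagrangians $L_U-h\beta_U$ then fit together to give a global first-order Lagrangian
$L'$, and $L-L'$ is a Wess-Zumino Lagrangian.

Finally, take any such decomposition. If $\Omega=d\beta$ then $L\sim L'+h\beta$. If
instead $L\sim L''$ with $L''$ of first order, then $L''-L'-h\beta_U$ is null, and so
equals $h\gamma_U$ with $\gamma_U$ closed. By uniqueness the forms $\beta_U+\gamma_U$
agree on overlaps, and they define a primitive of $\Omega$. \qed

The obstruction does occur. Let $E=S^4$ and $m=3$, so that $J^1$ is the unit sphere
bundle, and let $\omega$ be Chern's transgression form~\cite{Che}, whose differential
is the pull-back of the Euler form. Then $h\omega$ is a Wess-Zumino Lagrangian of
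order two, and $[\Omega]\neq0$.

The assumption $n\geq3$ is also needed. For plane curves, take a non-constant
function $\phi$ on $\R^2$ and consider $\phi\,d\theta$, where $\theta$ is the angle of
the tangent. This is locally equivalent to $-\theta\,d\phi$, so that $\alpha=1$. Its
integral over a circle shrinking to a point $y$ tends to $2\pi\phi(y)$. For the sum of
a first-order Lagrangian and a null Lagrangian the limit would be independent of $y$.

\section{Invariant problems}

For a metric on an $m$-manifold, and for $0\leq2p<m$, put
\[
L_p=\delta^{i_1\cdots i_{2p}}_{j_1\cdots j_{2p}}\,
R^{j_1j_2}{}_{i_1i_2}\cdots R^{j_{2p-1}j_{2p}}{}_{i_{2p-1}i_{2p}}\,dV \, .
\]
Thus $L_0$ is the volume element, and $L_1$ is a multiple of the Einstein-Hilbert
Lagrangian. The Euler-Lagrange tensor $G_p$ of $L_p$ is a non-zero homogeneous
polynomial of degree $p$ in the curvature. Lovelock's theorem~\cite{Lov} states that
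every natural symmetric divergence-free $2$-tensor of second order in the metric is a
linear combination of the $G_p$.

Using the induced metric, we may also regard $L_p$ as a homogeneous Lagrangian for
submanifolds of $\R^n$; its integral is then one of Weyl's tube
invariants~\cite{Weyl}. A normal variation $X$ changes the metric by
$-2\langle B_{ij},X\rangle$, where $B$ is the second fundamental form, so the
Euler-Lagrange vector is a multiple of $G_p^{ij}B_{ij}$ (see~\cite{Lab}). By the Gauss
equation this is homogeneous of degree $2p+1$ in $B$. It is not identically zero,
because the integral of $L_p$ over a round sphere depends on the radius. The exponent
of $L_p$ in this problem is therefore $2-1/(p+1)$.

\textbf{Theorem 6.1}\\
\textit{Let $L=\lambda\,dV$ be a Lagrangian of any order for $m$-dimensional
submanifolds of $\R^n$, where $\lambda$ is invariant under all isometries of $\R^n$
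and under reversal of orientation. The following are equivalent:
\begin{itemize}
\item[(a)] $L$ is equivalent to a linear combination of the $L_p$;
\item[(b)] the Euler-Lagrange expressions of $L$ have order at most two;
\item[(c)] $L$ is weakly $C^2$-continuous;
\item[(d)] $L$ is $C^s$-continuous for some $s<2$.
\end{itemize}
If the last non-zero term of the combination has index $p\geq1$, then $L$ is
$C^s$-continuous precisely when $s>2-1/(p+1)$.}

\textbf{Proof}\\
We have seen that (a) implies (b). If (b) holds and $\|g-f\|_2$ is bounded then the
$\ve_a$ are bounded along the path $\Pi(f+t(g-f))$, and~(\ref{first}) gives (c). By
Corollary~5.4, both (c) and (d) mean that $\alpha<2$. The last assertion follows from
Theorem~5.2. So we must show that $\alpha<2$ implies (a).

We use Cartesian charts, in which $\ell$ is independent of $(x,u)$ and invariant under
$O(m)\times O(n-m)$. Let $e_a$ be the restriction of $\ve_a$ to $u^b_i=0$. By
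Lemma~3.1 this is a polynomial, with constant coefficients, in the variables of order
at least two, and a monomial of degree $q$ satisfies
\begin{equation}\label{parity}
2q\leq|I_1|+\cdots+|I_q|\leq(q+1)\alpha<2q+2 \, .
\end{equation}
Invariance under $x\mapsto-x$ shows that the sum is even, so that every $|I_j|=2$.
Invariance under $u\mapsto-u$ shows that $q$ is odd. If all the $e_a$ vanish then $L$
is null, because the isometries act transitively on $J^1$.

Otherwise let $q$ be the least degree which occurs, and let
$\tilde e_a(\phi_1,\ldots,\phi_q)$ be the polarization of the terms of that degree.
Rotations take planes to planes, so at every value of the slope $\ve_a$ vanishes to
order $q$ in the higher derivatives. For compactly supported $\phi_j$ it follows that
$\int\phi_0^a\,\tilde e_a(\phi_1,\ldots,\phi_q)\,d^mx$ is a constant multiple of
\[
\partial_{t_0}\cdots\partial_{t_q}\,\cA(t_0\phi_0+\cdots+t_q\phi_q,0)\big|_{t=0} \, ,
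\]
and is therefore symmetric in $\phi_0,\ldots,\phi_q$.

Let $V_{a_0a_1\cdots a_q}(\xi_1,\ldots,\xi_q)$ be the symbol of $\tilde e_{a_0}$,
where $\xi_j\in\R^m$. It is $O(m)$-invariant, it is homogeneous quadratic in each
$\xi_j$, and it determines $\tilde e$. The symmetry between $\phi_0$ and $\phi_1$
reads
\begin{equation}\label{adjoint}
V_{a_0a_1a_2\cdots a_q}(\xi_1,\xi_2,\ldots,\xi_q)
=V_{a_1a_0a_2\cdots a_q}(\xi_0,\xi_2,\ldots,\xi_q) \, ,
\qquad \xi_0=-\sum_{j=1}^q\xi_j \, .
\end{equation}
Thus $V$ vanishes when $\xi_1+\cdots+\xi_q=0$. By homogeneity and continuity it
vanishes whenever the $\xi_j$ are linearly dependent, and in particular $q\leq m$.

Now regard a component of $V$ as a quadratic form in one of the $\xi_j$. It vanishes
on the span $Z$ of the others, and it is invariant under the orthogonal map which
fixes $Z$ and reverses $Z^\perp$. It therefore depends only on the component of
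$\xi_j$ in $Z^\perp$. The Gram-Schmidt process, together with homogeneity and
$O(m)$-invariance, now gives
\[
V_{a_0\cdots a_q}=T_{a_0\cdots a_q}\det(\xi_i\cdot\xi_j)_{i,j=1}^q
\]
for a constant tensor $T$, symmetric in $a_1,\ldots,a_q$. The determinant is unchanged
when $\xi_1$ is replaced by $\xi_0$, so by~(\ref{adjoint}) the tensor $T$ is completely
symmetric. It is also $O(n-m)$-invariant, so that $T(v,\ldots,v)=c|v|^{q+1}$.

The terms of least degree are thus determined up to a constant factor. The same
argument applies to $L_p$ with $2p+1=q$, so we may remove these terms by subtracting a
multiple of $L_p$. The difference is still invariant and still has exponent less than
two. As the least degree can never exceed $m$, we reach a null Lagrangian after
finitely many steps. \qed

The corresponding result for metrics is obtained by taking $E$ to be the bundle of
metrics of a given signature over $\R^m$, and $\cO$ to be its first jet bundle.

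\textbf{Theorem 6.2}\\
\textit{Let $L=\lambda\,dV$, where $\lambda$ is a smooth scalar invariant of a metric,
of any finite order. Then $L$ is $C^s$-continuous for some $s<2$ if, and only if, it
is equivalent to a linear combination of the $L_p$. It is $C^1$-continuous if, and
only if, only $L_0$ and $L_1$ occur.}

\textbf{Proof}\\
Suppose that $\alpha<2$, and restrict the Euler-Lagrange expressions to jets at which
the metric has its standard value and its first derivatives vanish. The resulting
polynomials satisfy~(\ref{parity}), and invariance under $x\mapsto-x$ again shows that
they contain only second derivatives. Working in normal coordinates, we conclude that
the Euler-Lagrange tensor depends only on the metric and its curvature. It is natural,
symmetric and divergence-free, so by Lovelock's theorem it is a combination of the
$G_p$.

Conversely, a combination whose last non-zero term has index $p$ has Euler-Lagrange
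expressions of degree $p$ in the second derivatives. Its exponent is therefore
$\max\{1,2p/(p+1)\}$, which is less than two, and which equals one only for $p\leq1$.
Both assertions now follow from Theorem~5.2. \qed

\section{Discussion}

Our results give an intrinsic meaning to the order of a variational problem. The
exponent may be calculated from the Euler-Lagrange expressions, and may equally be
detected from the values of the action. Apart from the global obstruction in order
one, the least order $k\geq1$ of an equivalent Lagrangian is $\lceil\alpha\rceil$. The
least $k\geq1$ for which the problem is represented by an $m$-form on $\cO^k$ is
$\lfloor\alpha\rfloor$. Differential forms therefore allow a lower order than
Lagrangians exactly when the exponent is not an integer.

This bears on the question of projectability raised in~\cite{SC}. If
$\alpha\geq k+1$ then no form representing the problem, however it is constructed, can
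project to $\cO^k$; if $\alpha<k+1$ then some representing form does. The form we
obtain depends on a partition of unity, and we make no claim that it is natural, or
that it is a Lepage equivalent. We have used only the fact that the fundamental form
of a null Lagrangian is closed, and have not addressed the converse conjectured
in~\cite{SC}.

There are also two restrictions in the analysis. First, our Lagrangians are smooth for
all values of the derivatives of order two and higher. This excludes such examples as
the affine area, which is smooth only on non-degenerate hypersurfaces, where
oscillating perturbations may leave the domain. Secondly, we have considered only the
H\"older scale. In Sobolev spaces the perturbations may concentrate as well as
oscillate, so that the growth of the coefficients of the $\ve_a$ becomes relevant. The
sharp results for determinants in~\cite{BJ,BN} indicate what might be expected for
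polynomial Lagrangians, but we have not obtained a general criterion in that setting.

\end{document}
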